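\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\def\ub{\underline{u}}
\def\Lb{\underline{L}}
\def\Cb{\underline{C}}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\ep{\varepsilon}
\def\En{\mathrm{Energy}}
\def\nablaslash{\mbox{$\nabla \mkern -13mu /$ \!}}

\newtheorem*{MT1}{Main Theorem 1}
\newtheorem*{MT2}{Main Theorem 2}
\newtheorem*{MT3}{Main Theorem 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short pulses from free waves]{Short Pulses for Null Form Wave Equations by Way of Free Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the three main theorems of Wang and Yu on null form wave equations in $\R^{3+1}$: global solutions of arbitrarily large energy, existence and uniqueness for a short pulse at past null infinity, and strong focusing of a localized pulse. Nirenberg's substitution reduces each theorem to a pointwise bound for a free wave, which we read off from an explicit formula. No bootstrap argument, local existence theory or small data theorem is needed. For systems, we also prove the first theorem and the existence part of the second.
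\end{abstract}
\maketitle

\section{Introduction}

This paper concerns large solutions $\varphi:\R^{3+1}\to\R$ of
\begin{equation}\label{main}
\Box\varphi=Q(\nabla\varphi,\nabla\varphi),\qquad \Box=-\partial_t^2+\Delta .
\end{equation}
Here $Q$ is a \emph{null form}: a real bilinear form with $Q(\xi,\xi)=0$ whenever $g(\xi,\xi)=0$, where $g$ is the Minkowski metric. This is the setting of Wang and Yu \cite{WY}, whose theorems we reprove. They mention systems in a remark, so we also consider
\begin{equation}\label{system}
\Box\varphi^I=\sum_{J,K=1}^N Q^I_{JK}(\nabla\varphi^J,\nabla\varphi^K),\qquad I=1,\dots,N,
\end{equation}
with arbitrary null forms $Q^I_{JK}$.

\subsection{Earlier Results}
In three space dimensions a quadratic nonlinearity can make arbitrarily small solutions blow up (John \cite{J}). For null forms, small solutions are global (Klainerman \cite{K86}, Christodoulou \cite{C86}).

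Short pulses were introduced by Christodoulou \cite{C09} for the Einstein equations, and Klainerman and Rodnianski \cite{KR} simplified their analysis. Wang and Yu brought these ideas to \eqref{main}. Their proof has three parts: a hierarchy of energy estimates in a thin slab, a small data argument outside the slab, and a compactness argument at past null infinity. Miao, Pei and Yu \cite{MPY} later treated short pulse Cauchy data for systems, and Yang \cite{Y} found another class of data with large energy. Both works use weighted energy estimates and a bootstrap. For quasilinear equations, Zhang and Zhou \cite{ZZ} have recently handled short pulses by bilinear estimates.

The ingredients of our proof are classical. The substitution that linearizes $\Box\varphi=g(\nabla\varphi,\nabla\varphi)$ is Nirenberg's; see \cite{K80}. The closest use of it known to us is by Anderson and Pasqualotto \cite[\S1.1.5]{AP}, who combine it with Kirchhoff's formula for data made of widely separated bumps. Its analogue for systems, a geodesic composed with a free wave, is familiar from wave maps; see Sideris \cite{S}. On each spherical harmonic, our formula \eqref{W} is Riemann's solution of the Euler--Poisson--Darboux equation by a Legendre function; see \cite{Co}. Related formulas for radiation fields appear in \cite{F,LSW}. Our contribution is to show that these tools, through the single estimate \eqref{key}, give all three theorems of \cite{WY}.

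\subsection{Main Results}
For Cauchy data $(\varphi,\partial_t\varphi)|_{t=0}=(\varphi^{(0)},\varphi^{(1)})$ and $k\geq1$, put
\[
\En_{(k)}=\frac12\int_{\R^3}|\nabla^k\varphi^{(0)}|^2+|\nabla^{k-1}\varphi^{(1)}|^2\,dx .
\]

\begin{MT1}
Let $E_0>0$. For every sufficiently small $\delta>0$ there are smooth, compactly supported data with
\[
\En_{(k)}> E_0\,\delta^{-2(k-1)}\qquad\text{for all }k\geq1
\]
for which \eqref{main} has a smooth solution on $[0,\infty)\times\R^3$. The same holds for \eqref{system}. In the case of \eqref{main}, all smooth data in an $H^2\times H^1$ neighborhood of these data also have $\En_{(1)}>E_0$ and a smooth solution for all $t\geq0$.
\end{MT1}

\begin{remark}
One can make $\En_{(1)}$ alone large by dilating a small solution. The product $\En_{(1)}\En_{(2)}$ is invariant under dilations, so the solutions above do not arise in that way.
\end{remark}

For the other two theorems we use the notation of \cite{WY}. Write $x=r\theta$ with $\theta\in\Sp$, and
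\[
u=\tfrac12(t-r),\quad \ub=\tfrac12(t+r),\quad L=\partial_t+\partial_r=\partial_{\ub},\quad \Lb=\partial_t-\partial_r=\partial_u .
\]
The level sets $C_u$ of $u$ and $\Cb_{\ub}$ of $\ub$ carry the measures $r^2d\ub\,d\theta$ and $r^2du\,d\theta$. Integrals over them are restricted to the domain under discussion. Let $\Omega=x\times\nabla_x$ be the triple of rotation fields and $\nablaslash$ the angular gradient. Then $|\Omega h|=r|\nablaslash h|$, and $\Delta_\theta=\sum_i\Omega_i^2$ is the Laplacian of $\Sp$.

We say that $\varphi$ has \emph{radiation field} $\varphi_{-\infty}$ if $|u|\varphi\to\varphi_{-\infty}(\ub,\theta)$ as $u\to-\infty$, locally uniformly in $(\ub,\theta)$. Throughout, $\psi_0\in C_c^\infty((0,1)\times\Sp)$ is extended by zero to $\R\times\Sp$.

\begin{MT2}
Fix $\psi_0$. For sufficiently small $\delta$, equation \eqref{main} has exactly one $C^2$ solution on $\mathcal D=\{\ub\leq\delta,\ t\leq-1\}$ with radiation field
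\begin{equation}\label{pulse}
\varphi_{-\infty}(\ub,\theta)=\delta^{1/2}\psi_0(\ub/\delta,\theta).
\end{equation}
It extends to a smooth solution on $\{t\leq-1\}$, and $\int_{\Cb_\delta}|\Lb\varphi|^2+|\nablaslash\varphi|^2\lesssim\delta$.
\end{MT2}

\begin{remark}
Uniqueness requires some uniformity in the limit, even for $Q=0$. If $h\in C_c^\infty(-\infty,-2)$, the free wave $x_2\,h(t-x_1)$ vanishes for large $|u|$ on each ray with $(\ub,\theta)$ fixed.
\end{remark}

Now fix a finite $u_0\leq-2$, and let $B\subset\Sp$ be the ball of radius $\delta^{1/2}$ about a point $\theta_0$. Let $\psi_0$, which may now depend on $\delta$, be supported in $(0,1)\times B$ and satisfy
\begin{equation}\label{loc}
\|\nabla_{\Sp}^k\psi_0\|_{L^\infty}\leq K\delta^{(1-k)/2},\qquad k=1,2,3.
\end{equation}
Let $C_u^o$ be the part of $C_u$ where $0\leq\ub\leq\delta$ and $\theta\in B$. For $S\subset C_u$, put $\mathcal E(S)=\int_S|L\varphi|^2+|\nablaslash\varphi|^2$.

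\begin{MT3}
For sufficiently small $\delta$, equation \eqref{main} has exactly one $C^2$ solution on $\{u_0\leq u\leq-1,\ \ub\leq\delta\}$ whose restriction to $C_{u_0}$ is
\[
\varphi_{u_0}=\delta^{1/2}|u_0|^{-1}\psi_0(\ub/\delta,\theta).
\]
It is smooth, and for all $u\in[u_0,-1]$,
\[
\mathcal E(C_u\setminus C_u^o)\lesssim\delta^2,\qquad
|\mathcal E(C_u^o)-\mathcal E(C_{u_0}^o)|\lesssim\delta\,\bigl(1+\mathcal E(C^o_{u_0})\bigr).
\]
Moreover $\int_{\Cb_\delta}|\Lb\varphi|^2+|\nablaslash\varphi|^2\lesssim\delta^2$. The constants and the threshold for $\delta$ depend only on $Q$, $u_0$ and $K$.
\end{MT3}

In \cite{WY} the initial flux $\mathcal E(C^o_{u_0})$ is bounded independently of $\delta$ and absorbed into the constants, so the second estimate is their bound $O(\delta)$. We need no other information about the $\ub$-derivatives of the data.

\subsection{Comments on the Proof}
When both arguments of a null form are equal, its antisymmetric part drops out, and what remains is a multiple of $g$. Hence the solutions of \eqref{main} are exactly the functions $\gamma(w)$, where $\gamma$ is explicit and $w$ is a free wave with values in the domain of $\gamma$. Large derivatives therefore do no harm. We only have to keep $w$ small in $L^\infty$.

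For Main Theorem 1, a spherical wave of amplitude $\delta^{1/2}$ and width $\delta$ does this. The whole proof consists of Lemma \ref{null} and Section \ref{proof1}.

For Main Theorems 2 and 3, we write $rw$ as an integral of circular means of the $\ub$-derivative of the data. This derivative is large, but an integration by parts exchanges it for an angular derivative, which is small. That is Proposition \ref{free}.

Section \ref{systems} is a complement on systems. The three main theorems do not depend on it.

\section{Preliminaries}

\subsection{Null Forms}

\begin{lemma}\label{null}
There is a smooth curve $\gamma$ in $\R^N$, defined on an open interval around $0$, with $\gamma(0)=0$ and $|\gamma'(0)|=1$, such that $\gamma(w)$ solves \eqref{system} whenever $\Box w=0$ and $w$ takes values in that interval. For \eqref{main} there is a constant $c$ such that one may take
\begin{equation}\label{gamma}
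\gamma(w)=-c^{-1}\log(1-cw),\qquad \gamma^{-1}(\varphi)=c^{-1}(1-e^{-c\varphi}),
\end{equation}
both read as the identity if $c=0$. Conversely, $\gamma^{-1}(\varphi)$ is a free wave for every $C^2$ solution $\varphi$ of \eqref{main}.
\end{lemma}

\begin{proof}
For $\xi=(\xi_0,\xi')$ write $Q(\xi,\xi)=-c\,\xi_0^2+\xi_0\,b\cdot\xi'+q(\xi')$, with $q$ quadratic. Taking $\xi_0=\pm|\xi'|$ gives $b=0$ and $q(\xi')=c|\xi'|^2$. Thus $Q(\xi,\xi)=c\,g(\xi,\xi)$ for all $\xi$. Likewise $Q^I_{JK}(\xi,\xi)=c^I_{JK}\,g(\xi,\xi)$. For $\varphi=\gamma(w)$ the chain rule gives, with sums over $J$ and $K$,
\begin{equation}\label{chain}
\Box\varphi^I-Q^I_{JK}(\nabla\varphi^J,\nabla\varphi^K)
=(\gamma^I)'\,\Box w+\bigl[(\gamma^I)''-c^I_{JK}(\gamma^J)'(\gamma^K)'\bigr]g(\nabla w,\nabla w).
\end{equation}
The vanishing of the brackets is an ordinary differential equation for $\gamma$, which we solve near $0$. For $N=1$ it reads $\gamma''=c(\gamma')^2$. The solution \eqref{gamma} is a diffeomorphism from $\{cw<1\}$ onto $\R$, so \eqref{chain} also gives the converse.
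\end{proof}

\subsection{Circular Means}
Let $h\in C^\infty(\Sp)$ and $z=\sin^2(\alpha/2)$ with $0\leq\alpha<\pi$. Denote by $A_zh(\theta)$ the mean of $h$ over the circle of geodesic radius $\alpha$ about $\theta$:
\[
A_zh(\theta)=\frac1{2\pi}\int_{\{e\in\Sp:\ e\perp\theta\}}h(\theta\cos\alpha+e\sin\alpha)\,de .
\]
The right side is smooth and even in $\alpha\in(-\pi,\pi)$, and $\partial_z=(2/\sin\alpha)\partial_\alpha$ preserves this property. Hence $A_zh$ is smooth on $[0,1)\times\Sp$. The operator $A_z$ commutes with rotations, and
\begin{equation}\label{lip}
A_0h=h,\qquad|\partial_\alpha A_zh|\leq\|\Omega h\|_{L^\infty}.
\end{equation}
By the divergence theorem, $2\pi\sin\alpha\,\partial_\alpha A_zh$ is the integral of $\Delta_\theta h$ over the cap of radius $\alpha$. Differentiating in $\alpha$ gives $\partial_\alpha(\sin\alpha\,\partial_\alpha A_zh)=\sin\alpha\,A_z\Delta_\theta h$. In the variable $z$ this is Darboux's equation
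\begin{equation}\label{darboux}
z(1-z)\,\partial_z^2A_zh+(1-2z)\,\partial_zA_zh=\Delta_\theta A_zh .
\end{equation}

\section{An Estimate for Free Waves with Characteristic Data}

For $W=rw$ and $r>0$, the equation $\Box w=0$ reads
\begin{equation}\label{eqW}
\partial_u\partial_{\ub}W=r^{-2}\Delta_\theta W,\qquad r=\ub-u .
\end{equation}
We treat a finite cone $C_{u_0}$ and past null infinity together.

\begin{proposition}\label{free}
Let $-\infty\leq u_0<0$ and $F\in C_c^\infty((0,\infty)\times\Sp)$. There is a smooth free wave $w=W/r$ on $\{u_0\leq u<0\}$ that vanishes for $\ub\leq0$ and has the following properties for $\ub\geq0$.
\begin{enumerate}
\item[(a)] If $u_0$ is finite, then $W=F$ on $C_{u_0}$.
\item[(b)] For every product $\Omega^k$ of $k\geq0$ rotation fields,
\begin{equation}\label{key}
|\Omega^kW(u,\ub,\theta)-\Omega^kF(\ub,\theta)|\leq\pi\sqrt{\ub/r}\;\|\Omega\,\Omega^kF\|_{L^\infty}.
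\end{equation}
\item[(c)] If $F$ is supported in $(0,\infty)\times B$, then $W=0$ where $\operatorname{dist}(\theta,B)>\pi\sqrt{\ub/r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq s\leq\ub$ put
\[
\kappa=\frac{u-u_0}{s-u_0},\qquad \underline\kappa=\frac{\ub-u_0}{s-u_0},\qquad z(s)=\kappa\,\frac{\ub-s}{r},
\]
with $\kappa=\underline\kappa=1$ if $u_0=-\infty$. Then $z(s)$ is nonincreasing, with $z(0)\leq\ub/r<1$ and $z(\ub)=0$. Define
\begin{equation}\label{W}
W(u,\ub,\theta)=\int_0^{\ub}A_{z(s)}\bigl[\partial_sF(s,\cdot)\bigr](\theta)\,ds .
\end{equation}
This function is smooth and vanishes for small $\ub$. We extend it by zero to $\ub\leq0$. The axis $r=0$ lies in $\{\ub<0\}$, so $w=W/r$ is smooth.

We check \eqref{eqW}. A direct computation gives
\[
1-z=\underline\kappa\,\frac{s-u}{r},\qquad \partial_uz=\underline\kappa\,\frac{\ub-s}{r^2},\qquad \partial_{\ub}z=\kappa\,\frac{s-u}{r^2},
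\]
and hence
\[
r^2\,\partial_uz\,\partial_{\ub}z=z(1-z),\qquad r^2\,\partial_u\partial_{\ub}z=1-2z .
\]
By \eqref{darboux}, the integrand of \eqref{W} solves \eqref{eqW} for each fixed $s$. The upper limit contributes $\partial_sF(\ub,\theta)$ to $\partial_{\ub}W$, and this term does not depend on $u$. So $W$ solves \eqref{eqW}.

On $C_{u_0}$ we have $z=0$, which gives (a). The radius $\alpha(s)=2\arcsin\sqrt{z(s)}$ is nonincreasing, with $\alpha(0)\leq\pi\sqrt{\ub/r}$ and $\alpha(\ub)=0$. This gives (c). Finally, the derivative of $s\mapsto A_{z(s)}[F(s,\cdot)](\theta)$ has integral $F(\ub,\theta)$ over $[0,\ub]$. Therefore
\[
W-F=-\int_0^{\ub}\alpha'(s)\,(\partial_\alpha A_z)\big|_{z=z(s)}\bigl[F(s,\cdot)\bigr]\,ds .
\]
By \eqref{lip}, $|W-F|\leq\alpha(0)\|\Omega F\|_{L^\infty}$. This is (b) for $k=0$. The general case follows because \eqref{W} commutes with rotations.
\end{proof}

\section{Existence of Solutions}

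\subsection{Proof of Main Theorem 1}\label{proof1}
Choose $\chi\in C_c^\infty(0,1)$ with $\int(\chi')^2=E_0$. For $t\geq0$ let
\[
w(t,x)=\frac{\delta^{1/2}}{r}\,\chi\Bigl(\frac{r-t-1}{\delta}\Bigr).
\]
This is a smooth free wave supported in $r\geq1$, so $|w|\leq\delta^{1/2}\|\chi\|_{L^\infty}$. For small $\delta$, Lemma \ref{null} shows that $\varphi=\gamma(w)$ is a smooth solution for all $t\geq0$, with $|\gamma'(w)|\geq\frac12$. Thus
\[
\En_{(1)}\geq\frac18\int_{\R^3}|\partial_tw(0,x)|^2\,dx=\frac\pi2E_0>E_0 .
\]
The data are supported in the shell $1<r<1+\delta$. For any smooth $h$ supported there, Poincar\'e's inequality on each ray gives
\[
\int|rh|^2\,dr\leq\delta^2\int|\partial_r(rh)|^2\,dr=\delta^2\int|\partial_rh|^2r^2\,dr .
\]
Hence $\En_{(k+1)}\geq\delta^{-2}\En_{(k)}$, which proves the lower bounds.

It remains to prove openness in the scalar case. The space $H^2(\R^3)$ is a Banach algebra that acts boundedly on $H^1$, and $\gamma^{-1}$ is entire with $\gamma^{-1}(0)=0$. So the linear data $(\gamma^{-1}(\varphi^{(0)}),e^{-c\varphi^{(0)}}\varphi^{(1)})$ depend continuously on $(\varphi^{(0)},\varphi^{(1)})$ in $H^2\times H^1$. Let $\tilde w$ be the free wave that corresponds to nearby smooth data. By Sobolev's inequality and conservation of energy,
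\[
\|(\tilde w-w)(t)\|_{L^\infty}\lesssim\|\nabla_x(\tilde w-w)(t)\|_{H^1}\leq\|\nabla_{t,x}(\tilde w-w)(0)\|_{H^1}.
\]
Thus $|c\tilde w|<1$ for all $t\geq0$, and $\gamma(\tilde w)$ is the required solution. The condition $\En_{(1)}>E_0$ is also open.\qed

\subsection{Existence from Past Null Infinity}
We prove Main Theorem 2. Apply Proposition \ref{free} with $u_0=-\infty$ and $F=\varphi_{-\infty}$. Since $\ub<r$, estimate \eqref{key} gives
\begin{equation}\label{bound2}
|\Omega^kW|\lesssim\delta^{1/2},\qquad k=0,1,2.
\end{equation}
Where $t\leq-1$ and $\ub\geq0$ we have $r\geq|u|\geq1$. Hence $|w|\lesssim\delta^{1/2}$, and for small $\delta$ the function $\varphi=\gamma(w)$ is a smooth solution on $\{t\leq-1\}$. By \eqref{key} again, $W\to F$ locally uniformly as $u\to-\infty$. Since $\gamma(w)=w+O(w^2)$, the radiation field of $\varphi$ is $F$.

For the flux we use
\begin{equation}\label{derivs}
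rL\varphi=\gamma'(w)(LW-w),\quad r\Lb\varphi=\gamma'(w)(\Lb W+w),\quad r|\nablaslash\varphi|=\gamma'(w)\frac{|\Omega W|}{r}.
\end{equation}
Integrating \eqref{eqW} from $\ub=0$ and using \eqref{bound2} gives $|\Lb W|\lesssim\delta^{3/2}u^{-2}$ on $\Cb_\delta$. So $r|\Lb\varphi|+r|\nablaslash\varphi|\lesssim\delta^{1/2}/|u|$ there, and the flux is $O(\delta)$.

For uniqueness, let $\tilde\varphi$ be another solution. Then $h=\gamma^{-1}(\tilde\varphi)-w$ is a $C^2$ free wave on $\mathcal D$ with radiation field zero. Fix $(t_0,x_0)\in\mathcal D$; its solid backward light cone lies in $\mathcal D$. Let $M(t,\rho)$ be the mean of $h(t,\cdot)$ over the sphere $|x-x_0|=\rho$. Then $\rho M$ solves the one-dimensional wave equation and vanishes at $\rho=0$. So there is a function $f$ on $(-\infty,t_0]$ with
\[
\rho M(t,\rho)=f(t+\rho)-f(t-\rho),\qquad h(t_0,x_0)=2f'(t_0).
\]
Fix $v\leq t_0$, set $t=v-\rho$, and let $\rho\to\infty$. On these spheres $|2\ub-v|\leq|x_0|$ and $|u|=\rho+O(1)$, so $\rho M\to0$. Hence $f(v)=\lim_{\sigma\to-\infty}f(\sigma)$ for every $v$. Thus $f$ is constant and $h(t_0,x_0)=0$.\qed

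\subsection{Proof of Main Theorem 3}
Apply Proposition \ref{free} with $F=(\ub-u_0)\gamma^{-1}(\varphi_{u_0})$. Since $\psi_0$ vanishes outside $B$, the bound \eqref{loc} for $k=1$ implies the same bound for $k=0$. So $|\Omega^k\varphi_{u_0}|\lesssim\delta^{1-k/2}$ for $0\leq k\leq3$, and by the chain rule the same is true of $F$.

We work in the slab $0\leq\ub\leq\delta$, $u_0\leq u\leq-1$, where $r\geq1$ and $\ub/r\leq\delta$. By \eqref{key},
\begin{equation}\label{bound3}
|W|\lesssim\delta,\qquad|\Omega W|\lesssim\delta^{1/2},\qquad|\Delta_\theta W|\lesssim1 .
\end{equation}
For small $\delta$, therefore, $\varphi=\gamma(w)$ is a smooth solution with the given data. If $\tilde\varphi$ is another, then $\gamma^{-1}(\tilde\varphi)-w$ is a free wave that vanishes on $C_{u_0}$, so it has no flux through $C_{u_0}$. The energy identity for $\partial_t$ shows that it is zero.

Integrating \eqref{eqW} from $u=u_0$ gives $LW=LF+O(1)$. Integrating it from $\ub=0$ gives $\Lb W=O(\delta)$. Since $\gamma'(w)=1+O(\delta)$, formulas \eqref{derivs} and \eqref{bound3} yield
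\begin{equation}\label{point}
|rL\varphi-LF|\lesssim1+\delta|LF|,\qquad r|\Lb\varphi|+r|\nablaslash\varphi|\lesssim\delta^{1/2}.
\end{equation}
By Proposition \ref{free}(c), $\varphi$ vanishes unless $\theta$ is within $(1+\pi)\delta^{1/2}$ of $\theta_0$. Its support thus has $d\ub\,d\theta$-measure $O(\delta^2)$ on $C_u$, and $du\,d\theta$-measure $O(\delta)$ on $\Cb_\delta$. Outside $C_u^o$ we have $LF=0$. So \eqref{point} bounds both $\mathcal E(C_u\setminus C_u^o)$ and the flux through $\Cb_\delta$ by $O(\delta^2)$.

Finally, let $m$ be the norm of $LF$ in $L^2([0,\delta]\times B,\,d\ub\,d\theta)$. By \eqref{point}, the norm of $rL\varphi-LF$ in this space is $O(\delta(1+m))$. Hence
\[
|\mathcal E(C_u^o)-m^2|\lesssim\delta(1+m^2)\qquad\text{for all }u\in[u_0,-1].
\]
Taking $u=u_0$ shows that $m^2\lesssim1+\mathcal E(C^o_{u_0})$ for small $\delta$. Comparing $u$ with $u_0$ completes the proof.\qed

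\section{A Complement for Systems}\label{systems}

For a system, a general pulse is not of the form $\gamma(w)$. Existence from past null infinity still has a short proof: after rescaling and subtracting the pulse, one is left with a small source problem on a fixed compact domain. Subtracting an approximate solution is the usual method of nonlinear geometric optics \cite{AR}. Reiterer and Trubowitz \cite{RT} used it for Christodoulou's pulses.

\begin{theorem}
Fix $\psi_0\in C_c^\infty((0,1)\times\Sp;\R^N)$. For sufficiently small $\delta$, the system \eqref{system} has a $C^2$ solution on $\mathcal D$ with radiation field \eqref{pulse}.
\end{theorem}

\begin{proof}
We take $\varphi=0$ for $\ub\leq0$ and solve in the slab $0\leq\ub\leq\delta$, $u\leq-1$.

\emph{Step 1: rescaling.} Put
\[
\ep=\delta^{1/2},\quad s=\ub/\delta,\quad\tau=-1/u,\quad r\varphi=\ep\Psi,\quad a=(r\tau)^{-1}=(1+\ep^2s\tau)^{-1}.
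\]
Then $(\tau,s)\in[0,1]^2$. With $P=\partial_\tau\partial_s-\ep^2a^2\Delta_\theta$, and $Q$ denoting the right side of \eqref{system}, the system becomes $P\Psi=-a\ep\tau^{-1}Q(r\nabla\varphi,r\nabla\varphi)$.

The covectors $du$ and $d\ub$ are null. So $Q(r\nabla\varphi,r\nabla\varphi)$ is a sum of products of a component of $(rL\varphi,\Omega\varphi)$ with a component of $(r\Lb\varphi,\Omega\varphi)$, with coefficients smooth in $\theta$. We have
\[
\ep rL\varphi=\partial_s\Psi-\ep^2a\tau\Psi,\qquad \tau^{-1}r\Lb\varphi=\ep\tau\partial_\tau\Psi+\ep a\Psi,\qquad\Omega\varphi=\ep a\tau\,\Omega\Psi .
\]
Attaching $\ep$ to the first factor and $\tau^{-1}$ to the second, we obtain
\begin{equation}\label{rescaled}
P\Psi=\mathcal B(X\Psi,Y\Psi),\qquad X=(1,\partial_s,\ep\Omega),\quad Y=(\ep,\partial_\tau,\ep\Omega).
\end{equation}
Here $\mathcal B$ is bilinear, and its coefficients are bounded in every $C^k([0,1]^2\times\Sp)$ uniformly for $\ep\leq1$.

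\emph{Step 2: the linear problem.} Choose $s_0>0$ with $\psi_0=0$ for $s\leq s_0$. Let $\mathcal S$ be the space of smooth functions on $[0,1]^2\times\Sp$ that vanish for $s\leq s_0$. Let $\mathcal S_0$ consist of those that also vanish at $\tau=0$. With $Z$ ranging over $\partial_s$, $\tau\partial_\tau$ and the $\Omega_i$, and with a large parameter $\lambda$, put
\[
|f|_\tau^2=\sum_{j\leq4}\int_0^1\!\!\int_{\Sp}e^{-\lambda(\tau+s)}|Z^jf|^2\,d\theta\,ds,\quad
\|f\|_\infty=\sup_\tau|f|_\tau,\quad\|f\|_2^2=\int_0^1|f|_\tau^2\,d\tau .
\]
Below, $C$ is independent of $\ep$ and $\lambda$, and $C_\lambda$ is independent of $\ep$. We claim that for large $\lambda$ and all $V\in\mathcal S_0$,
\begin{equation}\label{energy}
[V]:=\|XV\|_\infty+\lambda^{1/2}\|YV\|_2\leq C\|PV\|_2 .
\end{equation}
Multiplying $PV$ by $2(\partial_\tau+\partial_s)V$ and integrating over $\Sp$ gives
\[
\partial_\tau e_1+\partial_se_2\leq C(e_1+e_2)+\int_{\Sp}|PV|^2,
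\]
where
\[
e_1=\int_{\Sp}|V|^2+|\partial_sV|^2+\ep^2a^2|\Omega V|^2,\qquad e_2=\int_{\Sp}|\partial_\tau V|^2+\ep^2a^2|\Omega V|^2 .
\]
The fields $Z$ preserve $\mathcal S_0$, and
\[
[P,\Omega_i]=0,\qquad[P,\partial_s]=\ep^2\partial_s(a^2)\Delta_\theta,\qquad[P,\tau\partial_\tau]=P+\ep^2\partial_\tau(\tau a^2)\Delta_\theta .
\]
Hence $|PZ^jV|\leq C\sum_{i\leq j}(|Z^iPV|+|XZ^iV|)$. Sum the differential inequality over all $Z^jV$ with $j\leq4$, multiply by $e^{-\lambda(\tau+s)}$, and integrate over $[0,\tau]\times[0,1]$. The boundary terms at $\tau=0$ and $s=0$ vanish, and the one at $s=1$ is nonnegative. The weight produces $\lambda(e_1+e_2)$ on the left, half of which absorbs $C(e_1+e_2)$. Commuting $Z$ with $X$ or $Y$ only produces components of $X$ or $Y$, respectively. This proves \eqref{energy}.

The map $P:\mathcal S_0\to\mathcal S$ is also onto. On spherical harmonics of degree $\ell$, the equation $PV=G$ is the Volterra equation $V=\int_0^\tau\!\int_0^s(G-\ep^2\ell(\ell+1)a^2V)$, which is solved by iteration. Estimate \eqref{energy} holds with any number of derivatives in place of four, so the sum over $\ell$ converges uniformly with all its $(s,\theta)$-derivatives. The identity $\partial_\tau V=\int_0^s(G+\ep^2a^2\Delta_\theta V)$ then gives smoothness in $\tau$.

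\emph{Step 3: iteration.} For $\Psi=\psi_0+V$, equation \eqref{rescaled} becomes $V=TV$, where
\[
TV=P^{-1}\bigl(\ep^2a^2\Delta_\theta\psi_0+\mathcal B(X\psi_0+XV,\,Y\psi_0+YV)\bigr).
\]
Since $\partial_\tau\psi_0=0$, we have $\|Y\psi_0\|_2\leq C\ep$. Leibniz's rule gives
\[
\|\mathcal B(X\psi_0,h)\|_2\leq C\|h\|_2,\qquad\|\mathcal B(f,h)\|_2\leq C_\lambda\|f\|_\infty\|h\|_2 .
\]
For the second bound, apply the embedding $H^2([0,1]\times\Sp)\subset L^\infty$ to the factor that carries at most two derivatives. By \eqref{energy}, $[T0]\leq C\ep$, and
\[
[TV-TV']\leq\bigl(C\lambda^{-1/2}+C_\lambda\ep^{1/2}\bigr)[V-V']\qquad\text{if }[V],[V']\leq\ep^{1/2}.
\]
Choose $\lambda$ large and then $\ep$ small. Then $T$ maps this ball into itself and contracts by a factor $\frac12$, so the iterates $T^n0$ are Cauchy for $[\,\cdot\,]$. For each $\tau_1>0$ they converge in $H^5([\tau_1,1]\times[0,1]\times\Sp)\subset C^2$. Their limit $V$ gives a $C^2$ solution of \eqref{rescaled} for $\tau>0$ that vanishes for $s\leq s_0$.

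Integrating $\partial_\tau$ of each iterate from $\tau=0$ and passing to the limit gives $|V|\leq C_\lambda\tau^{1/2}\|YV\|_2$. Hence $r\varphi\to\ep\psi_0$ uniformly as $u\to-\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} D. Alterman and J. Rauch, \textit{Nonlinear geometric optics for short pulses}, J. Differential Equations 178 (2002), 437--465.

\bibitem{AP} J. Anderson and F. Pasqualotto, \textit{Global stability for nonlinear wave equations with multi-localized initial data}, arXiv:1906.02617.

\bibitem{C86} D. Christodoulou, \textit{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. 39 (1986), 267--282.

\bibitem{C09} D. Christodoulou, \textit{The Formation of Black Holes in General Relativity}, European Mathematical Society, 2009.

\bibitem{Co} E. T. Copson, \textit{On the Riemann--Green function}, Arch. Rational Mech. Anal. 1 (1958), 324--348.

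\bibitem{F} F. G. Friedlander, \textit{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.

\bibitem{J} F. John, \textit{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{K80} S. Klainerman, \textit{Global existence for nonlinear wave equations}, Comm. Pure Appl. Math. 33 (1980), 43--101.

\bibitem{K86} S. Klainerman, \textit{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{KR} S. Klainerman and I. Rodnianski, \textit{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.

\bibitem{LSW} L. Li, R. Shen and L. Wei, \textit{Explicit formula of radiation fields of free waves with applications on channel of energy}, Anal. PDE 17 (2024), 723--748.

\bibitem{MPY} S. Miao, L. Pei and P. Yu, \textit{On classical global solutions of nonlinear wave equations with large data}, arXiv:1407.4492.

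\bibitem{RT} M. Reiterer and E. Trubowitz, \textit{Strongly focused gravitational waves}, Comm. Math. Phys. 307 (2011), 275--313.

\bibitem{S} T. C. Sideris, \textit{Global existence of harmonic maps in Minkowski space}, Comm. Pure Appl. Math. 42 (1989), 1--13.

\bibitem{WY} J. Wang and P. Yu, \textit{A large data regime for nonlinear wave equations}, J. Eur. Math. Soc. 18 (2016), 575--622; arXiv:1210.2056.

\bibitem{Y} S. Yang, \textit{Global solutions of nonlinear wave equations with large energy}, arXiv:1312.7265.

\bibitem{ZZ} Z. Zhang and Y. Zhou, \textit{Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition}, arXiv:2608.29500.

\end{thebibliography}
\end{document}
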